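\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{mainthm}{Theorem}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Simple and isolated zeros]{Simple and isolated zeros of the Riemann zeta-function: hook polynomials and conjugate tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume the Riemann Hypothesis. For $0\le\lambda\le1/15$ we show that a proportion at least $0.7137-9\lambda^2$ of the zeros of $\zeta(s)$ are simple and have no other zero within $\lambda$ mean spacings. At $\lambda=1/100$ this strengthens both the conclusion and the constant of Xu's theorem that $71.274\%$ of the zeros are simple. We also show that at least $85.68\%$ of the zeros are distinct and at least $97.67\%$ are simple or double. For plain simplicity and distinctness our constants are below the most recently reported values, $71.526\%$ and $85.763\%$. The proof uses Dirichlet polynomials modelled on hook Schur functions, tested together with shorter conjugate polynomials, and a cancellation between the values of $\zeta'$ at close zeros.
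\end{abstract}

\maketitle

\section{Introduction}

Write $N(T)$ for the number of zeros $\rho$ of $\zeta(s)$ with ordinate $\gamma\in(0,T]$, counted with multiplicity $m_\rho$, and $N_d(T)$ for the number of distinct ones. For $\lambda\ge0$, let $N_s(T;\lambda)$ count the simple zeros in this range that have no other zero within distance $2\pi\lambda/\log T$. Thus $N_s(T;0)$ counts all simple zeros. We assume the Riemann Hypothesis (RH) throughout; for its recent formal proof see~\cite{Ban}.

\subsection{Earlier work}
Montgomery~\cite{Mon} showed by pair correlation that two thirds of the zeros are simple. Chirre, Gon\c{c}alves and de Laat~\cite{CGdL} pushed this method to $0.6792$, and to $0.6845$ under the generalised hypothesis. Pair correlation also bounds the number of close pairs~\cite{Gal,CCLM}, and so gives somewhat smaller lower bounds for $N_s(T;\lambda)$ with $\lambda>0$.

Mollifying $\zeta'(\rho)$ gives $19/27$ for simple zeros and $95.5\%$ for simple or double zeros. This is due to Conrey, Ghosh and Gonek~\cite{CGG}; Bui and Heath-Brown~\cite{BHB} proved the first bound under RH alone. Xu~\cite{Xu} combined the two methods at a single zero and added fourth moments, obtaining $0.71274$ for simple zeros and $0.85368$ for distinct zeros. Larger calculations followed, including one by Knausg{\aa}rd and Liu. The latest, with $237$ moment coordinates, is reported in~\cite[\S12]{XXX} to give $0.715265$ and $0.857632$.

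\subsection{Results}
\begin{mainthm}\label{thm:main}
Assume RH. For $0\le\lambda\le1/15$,
\[
 \liminf_{T\to\infty}\frac{N_s(T;\lambda)}{N(T)}\ \ge\ 0.7137-9\lambda^2 .
\]
\end{mainthm}

So at least $71.28\%$ of the zeros are simple and more than a hundredth of the mean spacing away from every other zero. More than two thirds are isolated by a fifteenth of the mean spacing.

\begin{mainthm}\label{thm:distinct}
Assume RH. Then $\liminf_{T\to\infty}N_d(T)/N(T)\ge0.8568$.
\end{mainthm}

\begin{mainprop}\label{prop:triple}
Assume RH. For large $T$, at least $0.9767\,N(T)$ of the zeros up to height $T$, counted with multiplicity, are simple or double.
\end{mainprop}

Theorems~\ref{thm:main} and~\ref{thm:distinct} contain the two main theorems of~\cite{Xu}. However, \emph{the case $\lambda=0$ of Theorem~\ref{thm:main}, and Theorem~\ref{thm:distinct}, do not reach the values reported in}~\cite{XXX}. The statements that go beyond all the bounds we know are Theorem~\ref{thm:main} for $0<\lambda\le1/18$ and Proposition~\ref{prop:triple}.

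\subsection{The idea}
We build a real function $Y$ on the zeros that is large at multiple zeros and has small mean square. Being large is a condition on real parts, so any Dirichlet polynomial in $Y$ may be replaced by its conjugate. The mean square is computable only if the lengths fit together: a conjugate polynomial of length $T^{1/2-s}$ can be added to a polynomial of length $T^{1/2+s}$ and to $\zeta'$ times a mollifier of length $T^s$. We use $s=\frac12,\frac1{10},\frac15,0$ and combine the four pieces by convexity. The two extreme values are those that occur in~\cite{Xu}.

At two close zeros the mollified derivative takes nearly opposite values. It enters $Y$ linearly, so these values cancel to first order, and the loss in Theorem~\ref{thm:main} is quadratic in $\lambda$. Laguerre's identity for $Z'^2-ZZ''$ reduces the remainder to a continuous mollified moment.

\subsection{What is new, and what we use}
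The pointwise use of the explicit formula beside the mollified derivative, the long mixed moment, and the use of fourth moments and products of short polynomials are all from~\cite{Xu}. The link between hook Schur functions and truncated M\"obius sums appears, over function fields, in Rodgers~\cite{Rod}. Adding a conjugate piece is in the spirit of the two-piece mollifier of Michel and VanderKam~\cite{MV}. Our contributions are the formulas of Section~\ref{sec:hooks}, the certificate built from them, and Lemma~\ref{lem:close}. We have not seen the calculations cited in~\cite{XXX}, and they may overlap with our certificate.

\subsection{Organisation}
Section~\ref{sec:known} states the results we quote, and Section~\ref{sec:hooks} computes covariances. Section~\ref{sec:cert} constructs $Y$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:close}, and the other two results in Section~\ref{sec:distinct}. The numerical values are in the appendix.

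\section{Notation and the results we use}\label{sec:known}

\subsection{Averages}
Put $L=\log(T/2\pi)$ and $u_n=\log n/L$. Let $W$ be the square of a nonzero real function in $C_c^\infty(1,2)$. Let $\E$ be the average over the zeros, with multiplicity, against the weight $W(\gamma/T)$. It is enough to prove our bounds for $\E$ and every $W$: one approximates $\1_{[1,2]}$ by $W$ and sums dyadically, as in~\cite[Lemma~2.1]{Xu}. We write $\Cov(U,V)$ for the limit of $\E U\bar V-\E U\,\E\bar V$, and $\Var U=\Cov(U,U)$. A function is \emph{negligible} if its mean square tends to $0$.

\subsection{Dirichlet polynomials}
A \emph{kernel} is a finite sequence $(\K_d)_{d\ge0}$ of bounded real symmetric functions on $[0,\infty)^d$, each continuous off finitely many hyperplanes. It has \emph{weight} at most $\psi$ if it vanishes for $u_1+\dots+u_d>\psi$. Its polynomial is
\[
 A(s)=\sum_d(-1)^d\sum_{p_1<\dots<p_d}u_{p_1}\cdots u_{p_d}\,\K_d(u_{p_1},\dots,u_{p_d})(p_1\cdots p_d)^{-s}.
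\]
Let $\partial A$ have the kernel $\int_0^\infty\K_{d+1}(\mathbf u,w)\,w\,dw$, and put
\[
 (A,A')=\sum_d\frac1{d!}\int\K_d\K'_d\prod_iu_i\,du_i,\qquad
 \langle A,A'\rangle=(A,A')+(\partial A,A')+(A,\partial A').
\]
The Landau--Gonek formula gives~\cite[Proposition~6.1]{Xu}
\begin{equation}\label{eq:LG}
 \E A\bar{A'}\to\langle A,A'\rangle\qquad\text{if both weights are less than }1.
\end{equation}
This also applies to a product of total weight less than $1$, whose kernel is $\sum_S\K(\mathbf u|_S)\K'(\mathbf u|_{S^c})$. For this product $\partial$ is a derivation.

\subsection{Detectors}
A \emph{taper} of length $\theta<\frac12$ is a real polynomial $f$ on $[0,\theta]$ with $f(\theta)=0$, extended by zero. Put $\beta=f'$, $I(a)=\int_a^\infty f$, and
\[
 B(s)=\sum_h\mu(h)f(u_h)h^{-s},\qquad F(\rho)=\zeta'(\rho)B(\rho)/L.
\]
The \emph{detector} $F$ is zero at multiple zeros. By~\cite{BHB}, in the form~\cite[Lemma~2.3]{Xu},
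\begin{equation}\label{eq:BHB}
 \E F\to\frac{f(0)}2+I(0)=-\int\Bigl(a+\frac12\Bigr)\beta,\qquad
 \Var F=\frac1{12}\Bigl(\int\beta^2+\Bigl(\int\beta\Bigr)^2\Bigr).
\end{equation}
For $A$ of weight less than $1$, \cite[Theorem~5.1]{Xu} states that
\begin{gather}\label{eq:mixed}
 \E F\bar A\to\sum_d\frac{(-1)^d}{d!}\int\K_dD_d\,d\mathbf u,\\
 D_d=\sum_{S\subseteq\{1,\dots,d\}}(-1)^{|S|}\Bigl[f(a)\Bigl(\frac12-b+\frac{b^2}2-\sum_{i\notin S}u_i^2\Bigr)+(1-b)I(a)\Bigr],\notag
\end{gather}
where $a=\sum_{i\in S}u_i$ and $b=\sum_{i\notin S}u_i$.

Let $x(n)$ be bounded and supported on $n\le T^{1/2-\varepsilon}$. The theorem of Benli, Elma and Ng~\cite[Theorem~1.1]{BEN}, in the form~\cite[Theorem~2.6, Lemma~2.7]{Xu}, gives
\begin{equation}\label{eq:BEN}
 \sum_{0<\gamma\le T}\zeta'(\rho)\sum_n\frac{x(n)}{n^\rho}=\frac T{2\pi}\sum_n\frac{x(n)K_n}n+O(T).
\end{equation}
Here $K_p=\frac p{p-1}(\frac12\log p-L)\log p+O(\log p)$ and $K_{p^j}\ll L\log p$. Also $K_n=\frac n{\varphi(n)}\log p\log q$ if $n$ has exactly two prime divisors $p,q$, and $K_n=0$ if it has more. The submultiplicativity condition of~\cite{BEN} can be met by adding a large constant to $x$ on its range and using linearity.

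We also need the continuous moment~\cite{Con},~\cite[Lemma~3]{You}. For $f(0)\ne0$, uniformly for bounded complex $\sigma$, the mean of $\zeta(\frac12+\frac\sigma L+it)\zeta(\frac12+\frac\sigma L-it)|B(\frac12+it)|^2$ against $W(t/T)\,dt$ tends to
\begin{equation}\label{eq:Lev}
 f(0)^2+\int_0^1e^{-2\sigma b}\,db\int(f'+\sigma f)^2\,da .
\end{equation}

\subsection{The witness}
Let $g$ be a real even piecewise polynomial on $[-\frac12,\frac12]$ with $\int g=1$. Put $k=g*g$ and $K(x)=(\int g(z)\cos2\pi xz\,dz)^2$. For $\vartheta<1$ let $J$ be the polynomial whose only kernel is $\K_1(u)=k(u/\vartheta)$. By~\cite[Lemmas~3.1 and~4.3]{Xu}, up to a negligible function,
\begin{equation}\label{eq:wit}
 2\re J(\rho)=\vartheta\,\mathcal D(\rho)-k(0),\qquad
 \mathcal D(\rho)=\sum_{\gamma'}K\Bigl(\frac{\vartheta(\gamma'-\gamma)L}{2\pi}\Bigr).
\end{equation}
Clearly $\mathcal D(\rho)\ge m_\rho$.

\section{Hook polynomials}\label{sec:hooks}

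In this section moments mean the right sides of the formulas above. These make sense at the endpoint weights too; we return to admissible weights in Section~\ref{sec:cert}.

Let $\Delta_\psi=\{a,b\ge0:\ a+b\le\psi\}$. Let $\mathcal C$ be the span of the functions $w(a+b)(a-b)^j$ on $\Delta_1$, with $w$ piecewise polynomial. For $c\in\mathcal C$ define
\[
 G(a,b)=-\int_0^bc(a+t,b-t)\,dt,\qquad
 X[c](s)=\sum_{n\text{ squarefree}}n^{-s}\sum_{hm=n}\mu(h)G(u_h,u_m).
\]
Since $(\partial_a-\partial_b)G=c$, the \emph{hook polynomial} $X[c]$ has $\K_0=0$ and
\[
 \K_d(\mathbf u)=\int_{[0,1]^d}\bigl((\partial_a-\partial_b)^{d-1}c\bigr)\Bigl(\sum t_iu_i,\sum(1-t_i)u_i\Bigr)\,d\mathbf t .
\]
This vanishes for large $d$, and has weight at most $\psi$ if $c$ is supported in $\Delta_\psi$. Put
\[
 r_c(a)=\int c\,db,\quad C_c(b)=\int c\,da,\quad \kappa_c(a)=\int(\tfrac12-b)c\,db,\quad
 \mu_c=\iint c,\quad n_c=\int\kappa_c .
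\]

\begin{lemma}\label{lem:hook}
The mean of $X[c]$ is $\mu_c$, and
\begin{gather}
 \langle c,c'\rangle:=\langle X[c],X[c']\rangle=\iint cc'+\int C_cC_{c'}-\int r_cr_{c'},\label{eq:gram}\\
 \Cov(F,X[c])=\int\beta(a)\bigl(\kappa_c(a)+n_c\bigr)\,da .\label{eq:FX}
\end{gather}
\end{lemma}

\begin{proof}
Put $c^\partial(a,b)=\int_a^\infty c(t,b)\,dt-\int_b^\infty c(a,t)\,dt$. The mean and~\eqref{eq:gram} follow from
\begin{equation}\label{eq:two}
 (X[c],X[c'])=\iint cc',\qquad \partial X[c]=\mu_c+X[c^\partial].
\end{equation}
For $c=w(a+b)(a-b)^j$, each side of~\eqref{eq:two} and~\eqref{eq:FX} is the integral of $w$ (or of $ww'$) against a piecewise polynomial. By uniqueness of Laplace transforms we may take $w$ to be a decaying exponential on $[0,\infty)$. It is therefore enough to treat
\[
 c=\delta e^{-\sigma a-\tau b},\qquad \delta=\tau-\sigma,
\]
and to expand in powers of $\delta$ with $\sigma+\tau$ fixed. For this $c$ we have $\K_d=\prod_i\phi(u_i)$ for $d\ge1$, where $\phi(u)=(e^{-\sigma u}-e^{-\tau u})/u$. Frullani's integral gives
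\[
 (X[c],X[c'])=e^{\int u\phi\phi'}-1=\frac{(\sigma+\tau')(\tau+\sigma')}{(\sigma+\sigma')(\tau+\tau')}-1=\iint cc',
\]
where primes refer to $c'$. Moreover $\int u\phi=\delta/\sigma\tau=\mu_c$ and $c^\partial=\mu_cc$. This proves~\eqref{eq:two}.

Now insert $1+X[c]$ in~\eqref{eq:mixed}. The variables in $S$ produce the convolution exponential of $\phi$. This is the measure $\alpha$ consisting of a unit mass at $0$ and the density $\delta e^{-\sigma a}$. The other variables produce a unit mass at $0$ and the density $-\delta e^{-\tau b}$, and the term $-\sum u_i^2$ contributes $\frac\sigma\tau\int u^2\phi$. We obtain
\[
 \Bigl(\frac\sigma{2\tau}+\frac\delta{\tau^2}+\frac\delta{\sigma\tau^2}\Bigr)\int f\,d\alpha+\Bigl(\frac\sigma\tau+\frac\delta{\tau^2}\Bigr)\int I\,d\alpha .
\]
With $\hat f=\int fe^{-\sigma a}da$ we have $\int f\,d\alpha=f(0)+\delta\hat f$ and $\int I\,d\alpha=(\tau I(0)-\delta\hat f)/\sigma$. Writing $\eta=1/(2\tau)-1/\tau^2$, the expression becomes
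\[
 \bigl(\tfrac12f(0)+I(0)\bigr)(1+\mu_c)+\delta\eta\bigl(\sigma\hat f-f(0)-f(0)/\sigma\bigr).
\]
Since $\kappa_c=\delta\eta e^{-\sigma a}$ and $n_c=\delta\eta/\sigma$, this is~\eqref{eq:FX}.
\end{proof}

\begin{lemma}\label{lem:conj}
Let $c'=(y+z(a-b))\1_{\Delta_\psi}$. If $c$ is supported in $\Delta_{1-\psi}$, then $X[c]X[c']$ has mean zero. If $F$ has length at most $\frac12-\psi$, then $\Cov(F,\overline{X[c']})=-n_{c'}\int\beta$.
\end{lemma}

\begin{proof}
The product $X[c]X[c']$ has $\K_0=\K_1=0$, so its mean vanishes by~\eqref{eq:LG}.

On its support, $X[c']$ has $\K_1=y$ and $\K_2=2z$. The coefficients of $BX[c']$ satisfy $x(1)=0$, $x(p)=-f(0)u_p\K_1(u_p)$, and
\[
 x(pq)=f(0)u_pu_q\K_2(u_p,u_q)+f(u_p)u_q\K_1(u_q)+f(u_q)u_p\K_1(u_p).
\]
Non-squarefree $n$ contribute $O(L)$ to $\sum x(n)K_n/n$. By~\eqref{eq:BEN}, Mertens' theorem and partial summation, $FX[c']$ has mean
\[
 f(0)y\Bigl(\frac{\psi^2}2-\frac{\psi^3}6\Bigr)+I(0)y\frac{\psi^2}2+f(0)z\frac{\psi^4}{24}
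 =\Bigl(\frac{f(0)}2+I(0)\Bigr)\mu_{c'}+f(0)n_{c'}.\qedhere
\]
\end{proof}

Let $P=X[\1_{\Delta_{1/2}}]$, a sum over primes.

\begin{lemma}\label{lem:square}
The polynomial $P^2$ has mean $0$ and variance $\frac1{32}$, and
\[
 \Cov(F,P^2)=\int\beta\kappa_*,\qquad \kappa_*(a)=\frac1{192}+\frac a{12}+\frac{a^2}8-\frac{a^3}6 .
\]
We have $\langle P^2,X[w(a+b)]\rangle=\frac14\int_0^{1/2}uw(u)\,du$. If $c$ vanishes for $b>\frac12$, then $\langle P^2,X[c]\rangle=\iint c\Psi$, where, with $a'=(a-\frac12)_+$,
\[
 \Psi=a-b+\tfrac12(a^2+b^2)-2ab+\tfrac14\1_{\Delta_{1/2}}-a'(2+a'-2b).
\]
If $c$ is supported in $\Delta_{1/2}$, then $|P|^2X[c]$ has mean $\mu_c/4$.
\end{lemma}

\begin{proof}
The only kernel of $P^2$ is $\K_2=2\cdot\1_{[0,1/2]^2}$. Also $\partial P=(P,P)=\frac18$ and $\partial P^2=P/4$. This gives the mean, the variance and the pairing with $X[w(a+b)]$. The integral of $D_2$ over $[0,\frac12]^2$ is $-\frac1{192}f(0)-\int f(a)(\frac1{12}+\frac a4-\frac{a^2}2)\,da$, which equals $\int\beta\kappa_*$.

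Next,
\[
 (P^2,X[c])=\iint_{[0,1/2]^2}\bigl(G(0,u+v)-2G(u,v)\bigr)\,du\,dv=\iint cq,
\]
where $q=a-b$ on $[0,\frac12]^2$, $q=(1-a-b)_+$ for $a>\frac12$, and $q=-(1-a-b)_+$ for $b>\frac12$. By~\eqref{eq:two}, $\langle P^2,X[c]\rangle$ is the integral of $c$ against
\[
 q+\tfrac14\1_{\Delta_{1/2}}+\int_0^aq(t,b)\,dt-\int_0^bq(a,t)\,dt,
\]
and this is $\Psi$ when $b\le\frac12$. Finally,
\[
 \langle PX[c],P\rangle=\bigl(\tfrac18X[c]+P\,\partial X[c],\,P\bigr)=\tfrac18\mu_c+\tfrac18\mu_c .\qedhere
\]
\end{proof}

The formulas for second moments are continuous in $c$ and $\beta$ for the $L^2$ norms. We use them as definitions for all square-integrable $c$ and $\beta$.

\section{The certificate}\label{sec:cert}

\subsection{The data}
Take $g(z)=\frac76-\frac23|z|$. Then
\begin{align*}
 k(u)&=\tfrac{109}{108}-\tfrac{25}{36}u-\tfrac79u^2+\tfrac29u^3,&
 k(1-u)&=\tfrac{25}{36}u+\tfrac59u^2+\tfrac2{27}u^3&&(0\le u\le\tfrac12).
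\end{align*}
The decimals in the following definitions are exact. Put
\[
 (s_0,s_1,s_2)=(0.5,\,0.1,\,0.2),\qquad (l_0,l_1,l_2,l_3)=(1,\,0.08,\,0.21,\,0.095),\qquad l=\sum l_j=1.385,
\]
and, with $v=a-b$,
\begin{align*}
 c_1&=(3.4+2v-2.6\cdot\1_{a>1/2})\1_{a>0.1}\1_{\Delta_{0.6}}-7.5(\tfrac12-b)_+\1_{a\le0.1},& c_1'&=(3.6+2v)\1_{\Delta_{0.4}},\\
 c_2&=(3.3+3v-3.3\cdot\1_{a>1/2})\1_{a>0.2}\1_{\Delta_{0.7}}-6(\tfrac12-b)_+\1_{a\le0.2},& c_2'&=(3.8+2v)\1_{\Delta_{0.3}},\\
 e&=-l_1(c_1+c_1')-l_2(c_2+c_2')-l_3c_3-0.8208\cdot\1_{\Delta_{1/2}},& c_3&=(5+5.4v)\1_{\Delta_{1/2}}.
\end{align*}
Let $c_0=5.2\,k(a+b)+e$. With detectors $F_j$ of length $s_j$, chosen below, define
\begin{align*}
 Y_0&=X[c_0]+0.456P^2+F_0,\\
 Y_j&=X[c_j]+\overline{X[c_j']}+F_j\qquad(j=1,2),\\
 Y_3&=\re X[c_3]+4.8|P|^2 .
\end{align*}
Since $4.8\,l_3=0.456$ and $|P|^2+\re P^2=2(\re P)^2$, we have the identity
\begin{equation}\label{eq:id}
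 \sum_jl_j\re Y_j=5.2\re X[k(a+b)]+0.912(\re P-0.45)^2-0.18468+\sum_{j\le2}l_j\re F_j .
\end{equation}

\subsection{Means and variances}
Let $\mu_j$ and $v_j$ be the mean and variance of $Y_j$ without its detector. By Section~\ref{sec:hooks},
\begin{align*}
 \mu_0&=\mu_{c_0},& v_0&=\langle c_0,c_0\rangle+0.912\langle P^2,X[c_0]\rangle+\tfrac1{32}0.456^2-\mu_0^2,\\
 \mu_j&=\mu_{c_j}+\mu_{c_j'},& v_j&=\langle c_j,c_j\rangle+\langle c_j',c_j'\rangle-\mu_j^2\qquad(j=1,2),\\
 \mu_3&=\mu_{c_3}+0.6,& v_3&=\tfrac12\langle c_3,c_3\rangle+2.4\mu_{c_3}+0.72-\mu_3^2 .
\end{align*}
The covariance of $F_j$ with $Y_j-F_j$ is $\int_0^{s_j}\beta_j\,(a+\frac12-\omega_j)$, where
\[
 \omega_0=a+\tfrac12-\kappa_{c_0}-n_{c_0}-0.456\kappa_*,\qquad
 \omega_j=a+\tfrac12-\kappa_{c_j}-n_{c_j}+n_{c_j'}\quad(j=1,2).
\]
With integrals over $[0,s_j]$, choose
\[
 \beta_j=12\Bigl(\omega_j-\frac{\int\omega_j}{1+s_j}\Bigr),\quad\text{and put}\quad
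 M_j=\int\Bigl(a+\frac12\Bigr)\beta_j,\quad
 \Gamma_j=12\Bigl(\int\omega_j^2-\frac{(\int\omega_j)^2}{1+s_j}\Bigr).
\]
Set $M_3=\Gamma_3=0$. By~\eqref{eq:BHB} we have $\Var F_j=\int\beta_j\omega_j=\Gamma_j$. Hence
\begin{equation}\label{eq:mv}
 Y_j\ \text{has mean}\ \mu_j-M_j\ \text{and variance}\ v_j+2M_j-\Gamma_j .
\end{equation}
These are integrals of explicit piecewise polynomials. Rounded, they are as follows; the appendix has the intermediate values.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$j$&$\mu_j$&$v_j$&$M_j$&$\Gamma_j$&$\Var Y_j$\\
\midrule
0&0.52395&0.47214&1.59628&1.16371&2.50098\\
1&0.63125&2.21803&0.51241&0.79353&2.44931\\
2&0.44250&1.86156&1.00084&1.37706&2.48618\\
3&1.22500&2.49844&0&0&2.49844\\
\bottomrule
\end{tabular}
\end{center}
Therefore
\begin{equation}\label{eq:AV}
\begin{aligned}
 A&:=\frac1l\Bigl(5.2\cdot\frac{107}{216}-0.18468+\sum_jl_j(M_j-\mu_j)\Bigr)>2.4944,\\
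 V&:=\frac1l\sum_jl_j\Var Y_j<2.4957 .
\end{aligned}
\end{equation}
For a taper put $Q(f)=\frac12f(0)^2+\frac16\int f'^2+\int f^2$. The tapers $f_j(a)=-\int_a^{s_j}\beta_j$ have $Q(f_0)<4.6$, $Q(f_1)<2$ and $Q(f_2)<3.9$, so
\begin{equation}\label{eq:Q}
 \frac1l\sum_{j\le2}l_j\sqrt{Q(f_j)}<1.93 .
\end{equation}

\subsection{The inequality}
Put $a_0=3.4944$.

\begin{proposition}\label{prop:cert}
There are $\vartheta<1$, $t\in[1.8,1.88]$, detectors $F_0,F_1,F_2$ whose tapers satisfy~\eqref{eq:Q}, and a real function $Y$ on the zeros, such that $\limsup\E Y^2<3.4957$ and, at every zero,
\begin{equation}\label{eq:point}
 Y\ \ge\ a_0+t(\mathcal D-2)+\frac1l\sum_{j\le2}l_j\re F_j .
\end{equation}
\end{proposition}

\begin{proof}
Approximate $c_1$ and $c_2$ in $L^2$ by polynomials on $\Delta_{0.6}$ and $\Delta_{0.7}$. Approximate each $\beta_j$ by a polynomial on $[0,s_j]$, and define $c_0$ by the same formula as before. Then replace every kernel $\K_d(\mathbf u)$ by $\K_d(\mathbf u/\vartheta)$, and every taper $f(a)$ by $f(a/\vartheta)$.

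The identity~\eqref{eq:id} is preserved, with $J$ in place of $X[k(a+b)]$. All the conditions on weights and lengths now hold strictly, so~\eqref{eq:LG}--\eqref{eq:BEN} apply. The limits they give are continuous in $\vartheta$. For close approximations and $\vartheta$ near $1$, the strict inequalities~\eqref{eq:AV} and~\eqref{eq:Q} therefore persist, with $\vartheta-\frac12k(0)$ in place of $\frac{107}{216}$.

Put $Y=1+l^{-1}\sum l_j\re(Y_j-\E Y_j)$. By convexity, $\limsup\E Y^2\le1+V$. By~\eqref{eq:id} and~\eqref{eq:wit}, the bound~\eqref{eq:point} holds with $t=2.6\vartheta/l$, up to a negligible function. We absorb that function into $Y$.
\end{proof}

\section{Close zeros and the proof of Theorem~\ref{thm:main}}\label{sec:close}

Let $S$ be the set of zeros that are multiple or have another zero within $2\pi\lambda/L$. Put $p=\E\1_S$.

\begin{lemma}\label{lem:close}
For a detector $F$ whose taper has $f(0)\ne0$,
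\[
 |\E\1_SF|\ \le\ 12.2\,\lambda^2\sqrt{p\,Q(f)}+o(1).
\]
\end{lemma}

\begin{proof}
Use the variable $x=tL/2\pi$, and let $x_\rho$ correspond to $t=\gamma$. Put $H(x)=(2\pi i)^{-1}(\zeta B)(\frac12+it)$. Then $H$ vanishes at $x_\rho$ to order at least $m_\rho$, and $H'(x_\rho)=F(\rho)$.

\emph{Step 1: a band-limited model.} Define $H_0$ like $H$, with $\zeta(s)$ replaced by $\sum_{n\le T}n^{-s}$. Under RH, $B(s)\ll(T+|t|)^\varepsilon$ within $O(1/L)$ of the critical line. There, for $T/2\le t\le3T$, the partial sum differs from $\zeta$ by $O(T^{-1/2})$. So in this range $H-H_0$ and its first three derivatives are $O(T^{-1/3})$. The function
\[
 G_\rho(x)=\frac{H_0(x)-H_0(x_\rho)}{x-x_\rho}
\]
lies in $L^2(\mathbb R)$, and its Fourier transform is supported in $[-\frac32,0]$. By Cauchy--Schwarz and Plancherel,
\begin{equation}\label{eq:bern}
 \tfrac12|G_\rho''|\le2\pi^2\Bigl(\int_0^{3/2}\xi^4d\xi\Bigr)^{1/2}\|G_\rho\|_2\le24.4\|G_\rho\|_2,\qquad
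 \tfrac12\bigl|(e^{3\pi ix/2}G_\rho)''\bigr|\le6.1\|G_\rho\|_2 .
\end{equation}
In the second bound the spectrum has been moved to $[-\frac34,\frac34]$.

\emph{Step 2: pairs and triples.} List the zeros in order, with multiplicity. The set $S$ splits into chains of at least two zeros with consecutive gaps at most $\lambda$ in the variable $x$. Cut each chain into groups of two or three consecutive zeros.

For a pair $x_1,x_2$, in the notation of divided differences,
\[
 H'(x_1)+H'(x_2)=(x_2-x_1)^2\,H[x_1,x_1,x_2,x_2].
\]
Up to $O(T^{-1/3})$, the last factor is a second divided difference of $G_\rho$, for either zero $\rho$ of the pair. We use the first bound in~\eqref{eq:bern} for both choices and average.

For a zero $\rho$ in a triple, $e^{3\pi ix/2}H(x)/(x-x_\rho)$ vanishes at the other two points. The product of their distances from $x_\rho$ is at most $2\lambda^2$. So $|F(\rho)|$ is at most $2\lambda^2$ times the modulus of a second divided difference of this function, and the second bound in~\eqref{eq:bern} applies. In both cases
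\[
 \Bigl|\sum_{\rho\text{ in the group}}F(\rho)\Bigr|\le12.2\,\lambda^2\sum_{\rho\text{ in the group}}\|G_\rho\|_2+O(T^{-1/3}).
\]
The weight $W(\gamma/T)$ varies by $O(1/T)$ on a group, and $F\ll T^\varepsilon$. By Cauchy--Schwarz it remains to show that $\limsup\E\|G_\rho\|_2^2\le Q(f)$.

\emph{Step 3: Laguerre's identity.} The range $|t-\gamma|>T^{1/4}$ contributes $O(T^{-1/4+\varepsilon})$ to $\|G_\rho\|_2^2$. Indeed, the partial sum of $\zeta$ is $O(T^\varepsilon)$ on $[T/2,3T]$, and has mean square $O(L)$ on every interval of length $T$. In the remaining range we may replace $G_\rho$ by $H(x)/(x-x_\rho)$, and $W(\gamma/T)$ by $W(t/T)$. Let $Z$ be Hardy's function. Then $\E\|G_\rho\|_2^2$ is at most $o(1)$ plus the mean, against $W(t/T)\,dt$, of
\[
 \frac{|B|^2Z^2}{L^2}\sum_\gamma\frac1{(t-\gamma)^2}=\frac{|B|^2}{L^2}\bigl(Z'^2-ZZ''\bigr)+O(T^{-1+\varepsilon}).
\]
The equality follows from the Hadamard product and RH.

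Now $Z'^2-ZZ''$ is minus the coefficient of $y^2$ in $Z(t+y)Z(t-y)$. With $\sigma=iyL$ bounded,
\[
 Z(t+y)Z(t-y)=\bigl(e^{\sigma}+O(L^{-1})\bigr)\zeta(\tfrac12+\tfrac\sigma L+it)\zeta(\tfrac12+\tfrac\sigma L-it).
\]
The first factor on the right is a smooth function of $t/T$, and can be included in the weight. By~\eqref{eq:Lev} and Cauchy's formula, the mean in question tends to the coefficient of $\sigma^2$ in
\[
 e^\sigma f(0)^2+\frac{\sinh\sigma}\sigma\int(f'+\sigma f)^2 .
\]
This coefficient is $Q(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $g\ge0$ and $\int z^2g=\frac{11}{144}$, we have $K(x)\ge1-\frac{11}{36}\pi^2x^2$. Hence $t(\mathcal D-2)\ge-5.7\lambda^2$ on $S$. Use $Y^2\ge2a_0Y-a_0^2$ on $S$, and $Y^2\ge0$ elsewhere. Proposition~\ref{prop:cert}, Lemma~\ref{lem:close} and~\eqref{eq:Q} give, for large $T$,
\[
 3.4957\ \ge\ a_0^2\,p-2a_0\lambda^2\bigl(5.7p+23.6\sqrt p\bigr).
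\]
Therefore
\[
 p\ \le\ 0.2863+0.573\,\lambda^2\bigl(5.7p+23.6\sqrt p\bigr).
\]
Let $\lambda\le1/15$. Inserting $p\le1$ on the right gives $p\le0.361$, and inserting this gives $p\le0.328$. A third insertion gives $p\le0.2863+9\lambda^2$.

The radius $2\pi\lambda/L$ used on each dyadic range is at least the radius in the definition of $N_s(T;\lambda)$. So the theorem follows on summing over these ranges.
\end{proof}

\section{Distinct zeros and zeros of multiplicity at least three}\label{sec:distinct}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
At a zero of multiplicity $m\ge2$ the detectors vanish, and~\eqref{eq:point} gives $Y\ge a_0+1.8(m-2)\ge a_0m/2$. Thus $Y^2\ge a_0^2(m_\rho-1)$ at every zero, and $\E m_\rho\le1.2863$ for large $T$. Since $1/m\ge(3-m)/2$ for positive integers $m$, we get $\E(1/m_\rho)\ge0.8568$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triple}]
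This needs only Xu's second-order test~\cite[\S4]{Xu}, with a higher threshold. Take $g=1$, so that $k(u)=1-u$, and consider $77X[1-a-b]+F$. In the notation of~\eqref{eq:mv}, with $s=\frac12$,
\[
 \mu=\frac{77}6,\qquad v=\frac{77^2}{18},\qquad \omega=a+\frac12-77\Bigl(\frac18-\frac{a^2}4+\frac{a^3}6\Bigr),
\]
\[
 \Gamma=\frac{19}8-154\cdot\frac{203}{640}+\frac{77^2}{12}\Bigl(\frac{489}{560}-\frac{147}{512}\Bigr).
\]
Dilate and centre as in Proposition~\ref{prop:cert}, and let $\vartheta\to1$ at the end. By~\eqref{eq:wit}, the centred real part is at least $A=77-\mu+M$ wherever $m_\rho\ge3$. Its variance is at most $V=v+2M-\Gamma$. Here $2A-V=154-2\mu-v+\Gamma>42$. The proportion of such zeros is therefore at most
\[
 \frac{1+V}{(1+A)^2}\le\frac1{1+2A-V}<\frac1{43}<0.0233 .\qedhere
\]
\end{proof}

\section{Remarks and open problems}

Lemma~\ref{lem:close} does not depend on our data. It turns any certificate of the shape~\eqref{eq:point} into a bound for isolated zeros, with a loss $O(\lambda^2)$. We do not know whether the certificates behind the values in~\cite{XXX} have this shape.

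The pair correlation conjecture implies $\liminf N_s(T;\lambda)/N(T)\ge1-O(\lambda^3)$, and we are far from this. We split $Y$ into four pieces because~\eqref{eq:LG} and~\eqref{eq:BEN} do not give the cross moments between different pieces. An evaluation of $\sum_\rho(\zeta'(\rho)B(\rho))^2$ for long mollifiers would allow one to use $\re F$ directly, and seems to be the natural next problem.

\appendix
\section{Certificate data}

The values below are rounded. They were computed directly from the formulas of Section~\ref{sec:hooks}, and have not been checked by machine.

\subsection*{The pieces $Y_1,Y_2,Y_3$}
\begin{align*}
 \langle c_1,c_1\rangle&=1.540449,&\langle c_1',c_1'\rangle&=1.076053,&\omega_1&=a+0.802342,\\
 \langle c_2,c_2\rangle&=1.394610,&\langle c_2',c_2'\rangle&=0.662760,&\omega_2&=a+0.727363,\\
 \langle c_3,c_3\rangle&=3.558125,&\mu_{c_3}&=0.625 .
\end{align*}

\subsection*{The piece $Y_0$}
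Write $k$ for $k(a+b)$. Then
\begin{align*}
 \mu_k&=0.159491,& n_k&=0.041551,&\langle k,k\rangle&=0.0833076,\\
 \mu_e&=-0.305400,& n_e&=-0.107143,&\langle k,e\rangle&=-0.213506,\\
 \textstyle\iint e^2&=0.597280,&\textstyle\int C_e^2&=0.278829,&\textstyle\int r_e^2&=0.193094,\\
 \langle P^2,X[k]\rangle&=0.021615,&\textstyle\iint e\Psi&=-0.085012,&\langle c_0,c_0\rangle&=0.71519 .
\end{align*}
The function $\omega_0$ is a polynomial on each of the following intervals.
\begin{center}
\begin{tabular}{lccccc}
\toprule
interval&$(0,0.1)$&$(0.1,0.2)$&$(0.2,0.3)$&$(0.3,0.4)$&$(0.4,0.5)$\\
\midrule
mean of $\omega_0$&0.15066&0.30805&0.54274&0.63417&0.72302\\
mean of $\omega_0^2$&0.02352&0.09570&0.29517&0.40299&0.52327\\
\bottomrule
\end{tabular}
\end{center}
Hence $\int\omega_0=0.235865$ and $\int\omega_0^2=0.134064$. Also $\int(a+\frac12)\omega_0=0.191989$.

\subsection*{Totals}
We have $A=2.49454$ and $V=2.49558$. The values of $Q(f_j)$ for $j=0,1,2$ are $4.54$, $1.90$ and $3.86$.

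\end{document}
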